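\documentclass[aip,jcp,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mean}{\mathsf{m}}

\begin{document}

\title{Exact Thresholds for Random Chemical Reaction Networks: Conservation Laws, Emergent Cycles, and Reachability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random chemical reaction networks (CRNs) that conserve atoms are natural null models for large chemistries. In the hypergraph model of Marehalli Srinivas, Esposito, and Freitas, the $N$ species are compositions of $d$ types of atoms, and each reaction $A+B\rightleftharpoons C$ is present with probability $\gamma/N$. Simulations for $d=1,2$ indicated percolation-like transitions in two notions of connectivity. We determine both transitions rigorously for every $d$. One variational problem gives the number of conservation laws, the sharp threshold $\gamma_c$ for zero deficiency and, for all but countably many $\gamma$, the limit law of the number of emergent cycles created by random chemostats. At $\gamma_c$ a giant set of species appears, within which every atom-balanced conversion is possible. The probability of an emergent cycle jumps there for every $d$, and it stays below one. Reachability from a single species has no transition at finite $\gamma$: with at most $Q$ atoms of each type, its sharp threshold is $\gamma\sim(\ln Q)^d$. These results correct three extrapolations of the numerical data and reverse the order of the two transitions.
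\end{abstract}

\maketitle

\section{Introduction}

Much of what a chemical reaction network (CRN) can do is fixed by its stoichiometry. It determines which quantities are conserved, which conversions can be sustained at steady state, and which species can be made from a given feedstock. For networks as large as a metabolism, one would like to know which of these properties are typical. This calls for random ensembles that respect both the hypergraph structure of reactions~\cite{klamt} and the conservation of atoms.

Thresholds for zero deficiency have been proved in ensembles without conservation laws~\cite{anderson}, while ensembles with conservation laws have mainly been used to study dynamics~\cite{bigan,nicolaou}. Marehalli Srinivas, Esposito, and Freitas~\cite{MEF} introduced an atom-conserving analogue of the Erd\H{o}s--R\'enyi graph, with a density parameter $\gamma$, and simulated it for one and two types of atoms. They found that emergent cycles between randomly chosen species appear near $\gamma=3.62$ for one type and near $\gamma=6.74$ for two. They interpreted the first transition as a jump from zero to one and the second as continuous. They also reported a transition in forward reachability, at $\gamma=2.92$ for one type. Analytically, they obtained bounds on the number of conservation laws and an approximate threshold.

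We establish three sets of results for this ensemble, for any number $d$ of atom types. First, we compute the limiting number of conservation laws and locate the sharp threshold $\gamma_c$ for zero deficiency. Second, we identify the analogue of the giant component, a question raised in Ref.~\onlinecite{MEF}, and derive the distribution of the number of emergent cycles. Their transition occurs at $\gamma_c$ and is discontinuous for every $d$. Third, we show that all reachable sets have at most logarithmic size at fixed $\gamma$, and we find the diverging value of $\gamma$ at which they become extensive.

Sec.~\ref{sec:crn} recalls the structural notions and Sec.~\ref{sec:model} defines the ensemble. The results are stated in Sec.~\ref{sec:results} and compared with earlier work in Sec.~\ref{sec:disc}. Open questions are listed in Sec.~\ref{sec:concl}. The appendices contain the proofs.

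\section{Background on chemical reaction networks}\label{sec:crn}

\subsection{Structural aspects}

Consider a set $\Lambda$ of $N$ species and a set $\mathcal R$ of reversible reactions. Column $\nabla_\rho$ of the stoichiometric matrix $\nabla$ lists the net change of each species in reaction $\rho$. Let $\mathcal Z\subseteq\Lambda$ be the set of species that occur in some reaction. We keep a zero row for each of the others.

Let $K$ be the left null space of $\nabla$. The number $|\mathcal L|$ of conservation laws is the dimension of its restriction to $\mathcal Z$, and the number of cycles is $|\mathcal C|=\dim\ker\nabla$. By rank--nullity,
\begin{equation}\label{eq:rn}
\dim K=N-|\mathcal R|+|\mathcal C|,\qquad |\mathcal L|=|\mathcal Z|-|\mathcal R|+|\mathcal C|.
\end{equation}
Let $\Pi$ be the orthogonal projection onto $K$ and $e_\sigma$ the unit vector of species $\sigma$. We write
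\[
\phi(\sigma)=\Pi e_\sigma,\qquad \pi_\sigma=\Pi_{\sigma\sigma}=\|\phi(\sigma)\|^2,
\]
so that $\dim K=\sum_\sigma\pi_\sigma$. A vector $v$ is an \emph{effective reaction} if it lies in the image of $\nabla$. This is equivalent to $\sum_\sigma v_\sigma\phi(\sigma)=0$.

\subsection{Two notions of connectivity}

Suppose that the species of a set $Y$ are chemostatted, that is, exchanged with the environment. An \emph{emergent cycle}~\cite{polettini} is a combination of reactions whose net effect is nonzero and involves only $Y$. The number of emergent cycles is the dimension of the space of effective reactions supported on $Y$:
\begin{equation}\label{eq:eps}
|\epsilon|_Y=|Y|-\operatorname{rk}\{\phi(\sigma):\sigma\in Y\}.
\end{equation}

The \emph{forward reachable set} $\mathcal F(\sigma)$ describes a closed system started from $\sigma$ alone. It is the smallest set containing $\sigma$ that includes both sides of a reaction whenever it includes one side.

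\section{The ensemble of random CRNs}\label{sec:model}

We use the model of Ref.~\onlinecite{MEF}, writing $d$ and $N$ for the quantities called $N_A$ and $|\mathcal Z|^{\max}$ there. A species is a nonzero integer vector $\sigma=(n_1,\dots,n_d)$ with $0\le n_a\le Q_a$, so $N=\prod_a(Q_a+1)-1$. Each unordered pair $\sigma,\tau\in\Lambda$ with $\sigma+\tau\in\Lambda$, including $\sigma=\tau$, defines a possible reaction
\[
(\sigma)+(\tau)\rightleftharpoons(\sigma+\tau),
\]
with \emph{reactants} $\sigma,\tau$ and \emph{product} $\sigma+\tau$. The possible reactions are selected independently with probability $p=\gamma/N$.

Limits are taken as $\min_aQ_a\to\infty$ with $d$ fixed. The parameter $\gamma$ is also fixed, except when we study reachability. ``With high probability'' (whp) means with probability tending to one. Inequalities between vectors and the rescaling $\sigma/Q\in[0,1]^d$ are understood coordinatewise.

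\section{Statistical properties of random CRNs}\label{sec:results}

\subsection{A variational problem}

A \emph{profile} is a measurable function $\alpha:[0,1]^d\to[0,1]$, taken up to null sets. With all variables ranging over $[0,1]^d$, define
\begin{align}
T(\alpha)&=\frac12\iint_{x+y\le1}\alpha(x)\alpha(y)\alpha(x+y)\,dx\,dy,\\
B\alpha(x)&=\frac12\int_{y\le x}\alpha(y)\alpha(x-y)\,dy+\int_{y\le1-x}\alpha(y)\alpha(x+y)\,dy,\\
H(\alpha)&=\int h(\alpha(x))\,dx,\qquad h(s)=s+(1-s)\ln(1-s).
\end{align}
The functional $T$ counts the possible reactions within a set of species of density $\alpha$, and $B\alpha$ is its functional derivative. We have $\int\alpha B\alpha=3T(\alpha)$ and $T(1)=2^{-d-1}$. Put $\Phi_\gamma=\gamma T-H$ and
\begin{equation}\label{eq:var}
c(\gamma)=\sup_\alpha\Phi_\gamma(\alpha),\qquad \gamma_c=\inf_{T(\alpha)>0}\frac{H(\alpha)}{T(\alpha)}.
\end{equation}
The function $c$ is convex. It vanishes for $\gamma\le\gamma_c$ and is positive for $\gamma>\gamma_c$. We also need the limiting fraction of species that occur in some reaction,
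\[
z(\gamma)=1-\int e^{-\gamma B1(x)}dx,\qquad B1(x)=\tfrac12\prod_ax_a+\prod_a(1-x_a).
\]

\begin{lemma}\label{lem:var}
(a) The supremum in Eq.~\eqref{eq:var} is attained. Every maximizer has a continuous version, which satisfies
\begin{equation}\label{eq:fp}
\alpha=1-e^{-\gamma B\alpha}.
\end{equation}
There is a pointwise largest maximizer $\alpha_\gamma$. It is nondecreasing in $\gamma$, and $\int\alpha_\gamma$ is right-continuous.

(b) We have $1\le\gamma_c<\infty$, and $\alpha_\gamma=0$ for $\gamma<\gamma_c$. For $\gamma\ge\gamma_c$, the profile $\alpha_\gamma$ is positive on $(0,1)^d$ and $1/\gamma_c\le\int\alpha_\gamma<z(\gamma)$.
\end{lemma}

The proof is in Appendix~\ref{app:var}. For one type of atom, Appendix~\ref{app:one} gives
\begin{equation}\label{eq:bracket}
3.55<\gamma_c<3.617\qquad(d=1).
\end{equation}

\subsection{Connectivity I: Conservation laws and emergent cycles}

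\begin{theorem}\label{thm:rank}
For every $d\ge1$ and $\gamma>0$, in probability and in mean,
\begin{equation}\label{eq:rank}
\frac{|\mathcal C|}{N}\to c(\gamma),\qquad
\frac{|\mathcal L|}{N}\to z(\gamma)-\frac{\gamma}{2^{d+1}}+c(\gamma)>0.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:rank}. The expression $z(\gamma)-\gamma/2^{d+1}$ is the lower bound of Ref.~\onlinecite{MEF}, where its positive root $\gamma^*$ served as an estimate of the threshold. Theorem~\ref{thm:rank} shows that this bound is exact precisely when $\gamma\le\gamma_c$, and that $\gamma_c<\gamma^*$ for every $d$. The number of conservation laws has a kink at $\gamma_c$, because $c(\gamma)\ge(\gamma-\gamma_c)T(\alpha_{\gamma_c})$.

We call $\gamma$ \emph{regular} if $c$ is differentiable there. Every $\gamma<\gamma_c$ is regular, and by convexity at most countably many values are not. Set
\[
\theta(\gamma)=\frac{1}{z(\gamma)}\int\alpha_\gamma(x)\,dx.
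\]
As in Ref.~\onlinecite{MEF}, let $\Prob_\epsilon$ be the probability that chemostatting $d+1$ uniformly chosen species of $\mathcal Z$ creates an emergent cycle. A vector $v$ is \emph{atom-balanced} if $\sum_\sigma v_\sigma\,\sigma=0$.

\begin{theorem}\label{thm:emer}
Let $d\ge1$ and let $\gamma$ be regular.

(a) There is a random set $\mathcal G\subseteq\mathcal Z$, with $|\mathcal G|/|\mathcal Z|\to\theta(\gamma)$ in probability, such that every atom-balanced vector supported on $\mathcal G$ is an effective reaction. Whp, any other set with this property has only $o(N)$ species outside $\mathcal G$.

(b) Fix $m$ and let $Y$ be a uniform $m$-element subset of $\mathcal Z$. Then $|\epsilon|_Y$ converges in distribution to $\max(J-d,0)$, where $J$ is binomial with parameters $m$ and $\theta(\gamma)$. In particular,
\begin{equation}\label{eq:Peps}
\Prob_\epsilon\to\theta(\gamma)^{d+1}.
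\end{equation}
If $\gamma$ is not regular, every limit point of $\Prob_\epsilon$ lies between $\theta(\gamma-)^{d+1}$ and $\theta(\gamma)^{d+1}$.
\end{theorem}

The proof is in Appendix~\ref{app:emer}. The set $\mathcal G$ plays the role of a giant component: inside it, only atom balance restricts steady-state synthesis. By Lemma~\ref{lem:var}, the limit in Eq.~\eqref{eq:Peps} is zero below $\gamma_c$ and jumps there to
\[
\theta(\gamma_c)^{d+1}\ge\gamma_c^{-(d+1)}>0.
\]
The transition is therefore discontinuous for every $d$. The same lemma shows that the limit is strictly less than one at every finite $\gamma$.

\subsection{Connectivity II: Forward reachability}

Here we take $Q_1=\dots=Q_d=Q$ and allow $p$ to depend on $Q$ in any way. For $\sigma=(n_1,\dots,n_d)$ define
\[
\lambda(\sigma)=(p\,n_1\cdots n_d)^{1/d},\qquad M(\lambda)=96(\lambda+1)^2e^{d(\lambda+1)}\ln N.
\]
The largest value of $\lambda(\sigma)$ is $\lambda_{\max}=p^{1/d}Q=\gamma^{1/d}[1+O(1/Q)]$.

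\begin{theorem}\label{thm:reach}
(a) If $\lambda_{\max}\le\ln Q-6\ln\ln Q$, then whp
\[
\max_\sigma|\mathcal F(\sigma)|\le M(\lambda_{\max})=o(N).
\]
In particular, for fixed $\gamma$, whp all reachable sets have size $O(\ln N)$.

Now fix $0<\delta\le1$, and let $\sigma=\sigma(Q)$ have all $n_a\ge\delta Q$.

(b) If $\lambda(\sigma)\le\ln Q-6\ln\ln Q$, then whp $|\mathcal F(\sigma)|\le M(\lambda(\sigma))=o(N)$.

(c) If $\lambda(\sigma)\ge\ln Q+(60/\delta)\ln\ln Q$, then $|\mathcal F(\sigma)|/N\to1$ in probability.
\end{theorem}

The proof is in Appendix~\ref{app:reach}. The order parameter of Ref.~\onlinecite{MEF}, $\max_\sigma|\mathcal F(\sigma)|/N$, thus passes from zero to one at
\begin{equation}
\gamma^{1/d}=\ln Q+O(\ln\ln Q).
\end{equation}
The theorem also identifies the species that generate the network. For $\gamma=\kappa(\ln Q)^d$, the fraction of species that reach almost all of $\Lambda$ tends to the volume of $\{x\in[0,1]^d:\prod_ax_a>1/\kappa\}$. For $d=1$ and $\kappa>1$ this is $1-1/\kappa$.

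The threshold diverges for the following reason. A small set of species grows almost entirely by dissociation, since an association requires both reactants to be present already. Fragments are smaller than their parents, so this growth dies out. It yields roughly $e^{d\lambda(\sigma)}$ species, and associations take over only if this number is close to $N$.

\subsection{Deficiency}

In this ensemble the graph of complexes is a forest, so the deficiency equals $|\mathcal C|$~\cite{MEF}. Theorem~\ref{thm:rank} shows that it is $o(N)$ below $\gamma_c$. Appendix~\ref{app:def} strengthens this as follows.

\begin{theorem}\label{thm:def}
For $\gamma<\gamma_c$ the deficiency is whp exactly zero. For $\gamma>\gamma_c$ it is whp $[c(\gamma)+o(1)]N$, with $c(\gamma)>0$.
\end{theorem}

Below $\gamma_c$ the deficiency zero theorem~\cite{feinberg} therefore applies whp: for any mass-action rate constants, each positive stoichiometric class contains exactly one steady state.

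\section{Discussion}\label{sec:disc}

\subsection{Comparison with the simulations}

Equation~\eqref{eq:bracket} is compatible with the estimate $\gamma_c=3.62\pm0.02$ of Ref.~\onlinecite{MEF}. It also explains why the lower bound on conservation laws was found there to be attained at $\gamma=3.5$ but not at $\gamma=3.8$.

Three extrapolations made in that work do not hold in the limit. For $d=1$, $\Prob_\epsilon$ does not tend to a step from zero to one. For $d=2$, the transition is not continuous; the fitted exponent $0.095$ is close to the value zero that describes a jump. Finally, reachability has no finite threshold, so it sets in after the emergent cycles and not before them. The authors themselves noted anomalous scaling in their reachability data. The bound in Theorem~\ref{thm:reach}(a) is uninformative at the simulated sizes, so it conflicts with the extrapolation and not with the data.

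\subsection{Relation with other random structures}

Limiting ranks are known for sparse matrices whose local structure is described by degree distributions~\cite{BLS,LP,CEGHR,meszaros}. The order parameter is then a single number. Restricting Eq.~\eqref{eq:var} to constant profiles recovers the threshold $0.9179\ldots$ for the ratio of equations to variables in random 3-XORSAT~\cite{DM}. Our proof of Theorem~\ref{thm:rank} carries the spectral method of Bordenave, Lelarge, and Salez~\cite{BLS} over to a continuum of species types. It uses the tree recursion of Linial and Peled~\cite{LP} and the determinant argument of L\"uck~\cite{luck}. The implied reactions of Appendix~\ref{app:emer} correspond to the ``shadow'' of a random simplicial complex, whose jump was proved in Ref.~\onlinecite{LP}. Theorem~\ref{thm:def} is the analogue of the acyclicity threshold found there.

A rank formula alone does not give Theorem~\ref{thm:emer}, because $o(N)$ additional conservation laws could prevent all emergent cycles among a bounded number of chemostats. We exclude this by showing that $\phi$ is exactly linear on a giant set. That step adapts the self-correction idea of Blum, Luby, and Rubinfeld~\cite{BLR}. Related rigidity theorems hold for random subsets of groups~\cite{fiz,CG}, where the elements are sampled rather than the equations.

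For $d=1$, repeated dissociation resembles reachability in a random acyclic digraph on $n$ ordered vertices, where Pittel and Tungol~\cite{PT} found a transition at edge probability $(\ln n)/n$. Theorem~\ref{thm:reach} additionally controls associations and covers several types of atoms.

\section{Conclusions and Perspectives}\label{sec:concl}

The two notions of connectivity percolate on different scales. Steady-state synthesis between typical species becomes possible with a bounded number of reactions per species, exactly when the network loses zero deficiency. Generating the network from one species requires of order $(\ln Q)^d$ reactions per species.

Some questions remain open. We have not shown that $\gamma_c$ is the only non-regular value, so further jumps of $\theta$ above $\gamma_c$ are not excluded. We have no closed form for $\gamma_c$, and we have not determined the coefficient of $\ln\ln Q$ in the reachability threshold. It would also be useful to extend the results to ensembles with isomers or with exchange reactions $A+B\rightleftharpoons C+D$.

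\appendix

\section{The variational problem}\label{app:var}

We prove Lemma~\ref{lem:var}, starting with the standard lattice argument for supermodular functions~\cite{topkis}. Write $\vee$ and $\wedge$ for the pointwise maximum and minimum. Nonnegative numbers satisfy $\prod a_i+\prod b_i\le\prod(a_i\vee b_i)+\prod(a_i\wedge b_i)$. Hence
\begin{equation}\label{eq:super}
\Phi_\gamma(\alpha\vee\beta)+\Phi_\gamma(\alpha\wedge\beta)\ge\Phi_\gamma(\alpha)+\Phi_\gamma(\beta).
\end{equation}
The deficit $c(\gamma)-\Phi_\gamma$ is therefore subadditive under $\vee$. It is also continuous under almost everywhere convergence. If $\beta_n$ has deficit at most $2^{-n}$, it follows that $\limsup_n\beta_n$ is a maximizer. Next take maximizers whose integrals approach the largest possible value. Their supremum $\alpha_\gamma$ is a maximizer of largest integral, so it dominates all the others.

For $\gamma<\gamma'$, put $\alpha=\alpha_\gamma$ and $\beta=\alpha_{\gamma'}$. Monotonicity of $T$ and Eq.~\eqref{eq:super} give
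\[
\Phi_{\gamma'}(\alpha\vee\beta)-\Phi_{\gamma'}(\beta)\ge\Phi_\gamma(\alpha\vee\beta)-\Phi_\gamma(\beta)\ge\Phi_\gamma(\alpha)-\Phi_\gamma(\alpha\wedge\beta)\ge0,
\]
so $\alpha\le\beta$. The limit of $\alpha_{\gamma'}$ as $\gamma'\downarrow\gamma$ maximizes $\Phi_\gamma$ and dominates $\alpha_\gamma$. It thus equals $\alpha_\gamma$, which proves right-continuity.

Let $\alpha$ be any maximizer and put $\beta=1-e^{-\gamma B\alpha}$. The number $\beta(x)$ is the unique maximizer of $s\mapsto\gamma sB\alpha(x)-h(s)$. By convexity of $h$, for small $t>0$,
\[
0\ge\Phi_\gamma(\alpha+t(\beta-\alpha))-\Phi_\gamma(\alpha)\ge t\int[\gamma(\beta-\alpha)B\alpha-h(\beta)+h(\alpha)]-O(t^2).
\]
The integrand is nonnegative and vanishes only where $\alpha=\beta$. This gives Eq.~\eqref{eq:fp}. The function $B\alpha$ is continuous, being a sum of convolutions of bounded, compactly supported functions. This proves (a).

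The constant profile $1$ shows that $\gamma_c<\infty$. The Cauchy--Schwarz inequality and $h(s)\ge s^2/2$ give
\[
T(\alpha)\le\tfrac12\|\alpha\|_1\|\alpha\|_2^2\le\|\alpha\|_1H(\alpha),
\]
so $\gamma_c\ge1$. For $\gamma<\gamma_c$ we have $\Phi_\gamma\le(\gamma/\gamma_c-1)H$, so $\alpha_\gamma=0$. For $\gamma>\gamma_c$ we have $\Phi_\gamma(\alpha_\gamma)>0$, so $\|\alpha_\gamma\|_1>1/\gamma$. Right-continuity and monotonicity then give $\|\alpha_\gamma\|_1\ge1/\gamma_c$ for all $\gamma\ge\gamma_c$.

By Eq.~\eqref{eq:fp}, $\alpha_\gamma<1$. Hence $B\alpha_\gamma<B1$ on the open cube and $\int\alpha_\gamma<z(\gamma)$. Finally, let $\gamma\ge\gamma_c$ and consider the nonempty open set $\{x\in(0,1)^d:\alpha_\gamma(x)>0\}$. By Eq.~\eqref{eq:fp}, it contains every sum or difference of two of its points that lies in the open cube. Differences show that it contains $(0,\delta)^d$ for some $\delta>0$. Sums then show that it is the whole open cube. \qed

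\section{One atom}\label{app:one}

We prove Eq.~\eqref{eq:bracket}. For $\alpha(x)=a+b(\frac12-x)$, integration gives $T(\alpha)=a^3/4+a^2b/24+b^3/240$. With $a=0.88$ and $b=0.16$,
\[
T(\alpha)>0.175547,\qquad H(\alpha)=0.82-0.115\ln5<0.634915.
\]
Hence $\gamma_c<3.617$.

For any positive function $g$, the arithmetic--geometric mean inequality applied to the three values of $\alpha/g$ gives $T(\alpha)\le\frac13\int\alpha^3g^{-2}Bg$. Take $g(x)=\frac{20}{3}-x-x^2$. Then
\begin{align*}
360\,Bg&=12372-3920x-3300x^2+890x^3+30x^4-6x^5,\\
279g^2-360\,Bg&=10+52(1-x)-34(1-x)^2+x(1-x)^2(184+261x+6x^2).
\end{align*}
The last expression is positive on $[0,1]$, so $T(\alpha)\le\frac{31}{120}\int\alpha^3$. The minimum of $h(s)/s^3$ is $0.9179\ldots$, attained at the root $s=0.883\ldots$ of $3s+(3-2s)\ln(1-s)=0$~\cite{DM,LP}. Thus $\gamma_c\ge0.9179\times120/31>3.55$. \qed

\section{Counting conservation laws}\label{app:rank}

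We use the Bernstein form of the bounded differences inequality~\cite{warnke}. The expected number of reactions is at most $\gamma N$. Hence, if a function $Z$ of $\mathcal R$ changes by at most $b$ when one reaction is added,
\begin{equation}\label{eq:conc}
\Prob(|Z-\E Z|\ge u)\le2\exp\left[-\frac{u^2}{2b^2\gamma N+2bu/3}\right].
\end{equation}

\subsection{Local structure}

For $x\in[0,1]^d$, define a measure $\nu_x$ on unordered pairs by
\[
\int f\,d\nu_x=\frac12\int_{y\le x}f(y,x-y)\,dy+\int_{y\le1-x}f(y,x+y)\,dy.
\]
Let $\Xi_x$ be a Poisson process of intensity $\gamma\nu_x$. We build a random tree whose root has type $x$. Each pair in $\Xi_x$ is a reaction joining the root to two new species of the given types, and these reproduce independently by the same rule.

In the CRN, call two species adjacent if they share a selected reaction. The depth-$n$ neighborhood of $\sigma$ consists of the selected reactions that contain a species at distance less than $n$ from $\sigma$. Fix $n$ and $k$, and take \emph{any} distinct species with $\sigma_i/Q\to x_i$ for $i\le k$. Their neighborhoods converge in law to independent copies of the first $n$ generations of these trees.

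Indeed, a species lies in at most $2N$ possible reactions, at most two of which have a repeated reactant. Two species share at most two possible reactions. The exploration therefore meets a bounded number of species in expectation, and whp it meets none twice. The rescaled pairs of possible partners of $\sigma_i$, each given mass $1/N$, form a Riemann sum for $\nu_{x_i}$. The selected pairs thus converge to $\Xi_{x_i}$, and induction on $n$ proves the claim. Since this holds along every sequence with convergent positions, the limit law is continuous in the positions and the convergence is uniform.

In particular, $\E|\mathcal Z|/N\to z(\gamma)$. Also $\E|\mathcal R|/N\to\gamma T(1)$.

\subsection{A recursion on the tree}

Let $U=(U_x)$ be a measurable family of laws on $[0,1]$. We use the same symbols for independent samples and put $\mean(U)=\int\E U_x\,dx$. For $t\ge0$, let $(S_tU)_x$ be the law of
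\begin{equation}\label{eq:rec}
\Bigl(1+\sum_{(y,y')\in\Xi_x}\frac{1}{t+U_y+U_{y'}}\Bigr)^{-1},
\end{equation}
with $1/0=\infty$ and $1/\infty=0$. This expression is continuous and nondecreasing in $t$ and in the samples. In stochastic order, $S_t^n1$ therefore decreases to a fixed point $X^t$, and $S_t^n0$ increases to a fixed point $\underline X^t\le X^t$. Write $X=X^0$, so that $X\le X^t$.

\begin{lemma}\label{lem:tree}
For $t>0$ we have $\mean(\underline X^t)\ge\mean(X)$. Moreover,
\[
\mean(X)=1-\gamma T(1)+c(\gamma),\qquad \Prob(X_x=0)=\alpha_\gamma(x).
\]
\end{lemma}

\begin{proof}
Let $V$ be the variable in Eq.~\eqref{eq:rec}. Let $s_\rho$ be the denominator of the term $\rho$ in the sum, and $V_\rho$ the value obtained by omitting that term. Then
\[
(1-V)\one_{V>0}=\sum_\rho\frac{V_\rho}{V_\rho+s_\rho}\one_{s_\rho>0},
\]
both sides being zero if some $s_\rho$ vanishes. Let $\mu$ be half of Lebesgue measure on $\{x_1+x_2\le1\}$, and put $x_3=x_1+x_2$. The measure $dx\,d\nu_x$ is obtained from $\mu$ by letting each $x_i$ in turn play the role of $x$. The Mecke formula for Poisson processes thus gives, for $V=S_tU$,
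\begin{equation}\label{eq:mecke}
\int\E[(1-V_x)\one_{V_x>0}]\,dx=\gamma\int d\mu\sum_{i=1}^3\E\Bigl[\frac{V_{x_i}}{V_{x_i}+s_i}\one_{s_i>0}\Bigr],\qquad s_i=t+\sum_{j\ne i}U_{x_j}.
\end{equation}

If $t>0$ and $U$ is a fixed point, this reads
\[
1-\mean(U)=\gamma\int d\mu\;\E\,\frac{U_{x_1}+U_{x_2}+U_{x_3}}{t+U_{x_1}+U_{x_2}+U_{x_3}}.
\]
The right side is nondecreasing in $U$. Hence $\mean(\underline X^t)\ge\mean(X^t)\ge\mean(X)$.

Now let $t=0$. If $\Prob(U_x=0)=\beta(x)$, then $\Prob(V_x=0)=1-e^{-\gamma B\beta(x)}$. Suppose that $\beta$ solves Eq.~\eqref{eq:fp} and that $V\le U$. Replacing $V$ by $U$ can only increase the right side of Eq.~\eqref{eq:mecke}. After this replacement, the three terms add up to one if at least two of the $U_{x_i}$ are positive, and to zero otherwise. At least two of them vanish with probability $\sum_{i<j}\beta(x_i)\beta(x_j)-2\prod_i\beta(x_i)$. Therefore
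\[
1-\int\beta-\mean(V)\le\gamma\Bigl[T(1)-\int B\beta+2T(\beta)\Bigr].
\]
Equation~\eqref{eq:fp} gives $H(\beta)=\int\beta-\gamma\int B\beta+3\gamma T(\beta)$. We conclude that
\begin{equation}\label{eq:bethe}
\mean(V)\ge1-\gamma T(1)+\Phi_\gamma(\beta),
\end{equation}
with equality if $V=U$. In particular, $\beta_X(x)=\Prob(X_x=0)$ solves Eq.~\eqref{eq:fp}, and
\[
\mean(X)=1-\gamma T(1)+\Phi_\gamma(\beta_X)\le1-\gamma T(1)+c(\gamma).
\]

For the converse, let $U_x$ be $0$ with probability $\alpha_\gamma(x)$ and $1$ otherwise. All the iterates $S_0^nU$ have the same atom at zero. Hence $S_0U\le U$, and the iterates decrease to some $U^\infty\le X$. Equation~\eqref{eq:bethe} applies at every step, so
\[
\mean(X)\ge\mean(U^\infty)\ge1-\gamma T(1)+c(\gamma).
\]
Equality holds throughout. Thus $\beta_X$ is a maximizer, and $X_x=U_x^\infty$ in law for almost every $x$. Since $U^\infty\le U$, we get $\beta_X\ge\alpha_\gamma$ and hence $\beta_X=\alpha_\gamma$.
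\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

For $t>0$ put $R_\sigma^t=t[(t+\nabla\nabla^{\intercal})^{-1}]_{\sigma\sigma}$. Then $R^t_\sigma\ge\pi_\sigma$, and
\begin{equation}\label{eq:dirichlet}
1/R_\sigma^t=\min\{\|f\|^2+t^{-1}\|\nabla^{\intercal}f\|^2:f_\sigma=1\}.
\end{equation}
On a tree this minimum is computed by the recursion \eqref{eq:rec}, because
\[
\min_{u,v}\Bigl[\frac{u^2}{a}+\frac{v^2}{b}+\frac{(f\pm u\pm v)^2}{t}\Bigr]=\frac{f^2}{t+a+b}.
\]
Suppose that the depth-$n$ neighborhood of $\sigma$ is a tree without repeated reactants. Dropping all terms outside it lowers the minimum in Eq.~\eqref{eq:dirichlet}. Requiring $f=0$ at distance $n$ and beyond raises it. So $R^t_\sigma$ lies between the outputs of the recursion started at depth $n$ from $0$ and from $1$.

Let $\pi_\sigma^n$ be the output started from $1$ at $t=0$, and set $\pi_\sigma^n=1$ if the neighborhood is not such a tree. Letting $t\to0$ gives $\pi_\sigma\le\pi_\sigma^n$. Local convergence gives
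\begin{equation}\label{eq:sandwich}
\frac1N\E\sum_\sigma\pi_\sigma^n\to\mean(S_0^n1),\qquad \liminf\frac1N\E\sum_\sigma R^t_\sigma\ge\mean(S_t^n0).
\end{equation}

Let $\xi_i$ be the nonzero eigenvalues of $\nabla\nabla^{\intercal}$. Their product is, up to sign, a coefficient of its characteristic polynomial, and so it is a positive integer~\cite{luck}. Their sum is at most $5|\mathcal R|$. For $t<1$, at most $10|\mathcal R|/\ln(1/t)$ of them can therefore be smaller than $\sqrt t$. Hence
\[
\sum_\sigma(R_\sigma^t-\pi_\sigma)=\sum_i\frac{t}{t+\xi_i}\le N\sqrt t+\frac{10|\mathcal R|}{\ln(1/t)}.
\]
Combine this with Eq.~\eqref{eq:sandwich} and Lemma~\ref{lem:tree}, letting $n\to\infty$ and then $t\to0$. We obtain $\E\dim K/N\to\mean(X)$ and
\begin{equation}\label{eq:L1}
\lim_{n\to\infty}\limsup_{N\to\infty}\frac1N\E\sum_\sigma|\pi_\sigma^n-\pi_\sigma|=0.
\end{equation}
Equation~\eqref{eq:rn} now gives the limits of the expectations in Eq.~\eqref{eq:rank}, and Eq.~\eqref{eq:conc} gives concentration. The second limit equals $\mean(X)-1+z(\gamma)=\int\E[X_x\one_{\Xi_x\ne\emptyset}]\,dx$. It is positive because $\int\alpha_\gamma<z(\gamma)$. \qed

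\section{Emergent cycles}\label{app:emer}

Let $\gamma$ be regular and write $\alpha=\alpha_\gamma$. A \emph{box} is a product of integer intervals. For a box $W$, we write $W/Q$ for its rescaled convex hull.

\subsection{Frozen species}

\begin{lemma}\label{lem:equi}
There is a sequence $\eta\to0$ with $\eta N\to\infty$ such that $\Omega=\{\sigma:\pi_\sigma\le\eta\}$ whp satisfies
\begin{equation}\label{eq:equi}
\#\{\omega\in W:\omega+u_i\in\Omega\text{ for all }i\le k\}=N\int_{W/Q}\prod_{i=1}^k\alpha(x+u_i/Q)\,dx+o(N).
\end{equation}
The error is uniform over $k\le6$, distinct $u_i\in\mathbb Z^d$, and boxes $W\subseteq\Lambda$ with all $W+u_i\subseteq\Lambda$.
\end{lemma}

\begin{proof}
Fix a function $f:[0,1]\to[0,1]$ with Lipschitz constant $b$, and put $Z=\sum_{\omega\in W}\prod_if(\pi_{\omega+u_i})$. Replace $\pi$ by $\pi^n$, apply local convergence, and let $n\to\infty$ using Eq.~\eqref{eq:L1}. This gives, uniformly,
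\[
\E Z=N\int_{W/Q}\prod_i\E f(X_{x+u_i/Q})\,dx+o(N).
\]
Adding a reaction subtracts from $\Pi$ an orthogonal projection of rank at most one. The vector $(\pi_\sigma)$ thus changes by at most one in $\ell^1$ norm, and $Z$ changes by at most $6b$. The number of boxes and shifts is polynomial in $N$. By Eq.~\eqref{eq:conc}, whp $Z=\E Z+o(N)$ for all of them at once.

Take $f_\eta(s)=\min\{1,\max(2-s/\eta,0)\}$. Then $f_{\eta/2}\le\one_{[0,\eta]}\le f_\eta$, and $\E f_\eta(X_x)\to\alpha(x)$ in $L^1$ as $\eta\to0$, by Lemma~\ref{lem:tree}. Letting $\eta\to0$ slowly enough completes the proof.
\end{proof}

We call the species of $\Omega$ \emph{frozen}. They belong to $\mathcal Z$, since $\pi_\sigma=1$ outside $\mathcal Z$. For any subspace $V$, the squared norms of the projections of the vectors $\phi(\sigma)$ onto $V$ sum to at most $\dim V$. Hence
\begin{equation}\label{eq:generic}
\#\{\sigma\notin\Omega:\phi(\sigma)\in V\}\le\dim V/\eta.
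\end{equation}

\subsection{Implied reactions}

Call a possible reaction \emph{implied} if it is an effective reaction, that is, if $\phi(\sigma)+\phi(\tau)=\phi(\sigma+\tau)$.

\begin{lemma}\label{lem:implied}
Whp, all but $o(N^2)$ of the possible reactions within $\Omega$ are implied.
\end{lemma}

\begin{proof}
Put $c_N(\gamma)=\E|\mathcal C|/N$. Adding a reaction raises $|\mathcal C|$ by one exactly when its column is spanned by the others. Summing over all possible reactions,
\begin{equation}\label{eq:russo}
c_N'(\gamma)=\frac1{N^2}\sum_\rho\Prob\bigl(\nabla_\rho\in\operatorname{span}\{\nabla_{\rho'}:\rho'\in\mathcal R\setminus\{\rho\}\}\bigr).
\end{equation}
This is nondecreasing in $\gamma$, so $c_N$ is convex. Theorem~\ref{thm:rank} and regularity then give $c_N'(\gamma)\to c'(\gamma)$. The line $\gamma'\mapsto\Phi_{\gamma'}(\alpha)$ supports $c$ at $\gamma$, so $c'(\gamma)=T(\alpha)$. The expected number of implied reactions is thus at least $[T(\alpha)-o(1)]N^2$.

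Consider an implied reaction with three distinct species $\sigma,\tau,\tau'$, where $\sigma\notin\Omega$. Taking the scalar product with $\phi(\sigma)$ gives $\pi_\sigma\le|\Pi_{\sigma\tau}|+|\Pi_{\sigma\tau'}|$. Since $\sum_\tau\Pi_{\sigma\tau}^2=\pi_\sigma$, at most $4/\eta$ species $\tau$ have $|\Pi_{\sigma\tau}|\ge\pi_\sigma/2$. Each shares at most two possible reactions with $\sigma$. Including those with a repeated reactant, at most $N(8/\eta+1)=o(N^2)$ implied reactions are not contained in $\Omega$.

Finally, the number of possible reactions within $\Omega$ is
\[
\frac12\sum_{\sigma\in\Omega}\#\{\omega:\omega,\omega+\sigma\in\Omega\}+O(N).
\]
By Eq.~\eqref{eq:equi}, first with $k=2$ and then with $k=1$, this is whp $[T(\alpha)+o(1)]N^2$. The expected number of those that are not implied is therefore $o(N^2)$, and Markov's inequality applies.
\end{proof}

\subsection{From approximate to exact linearity}

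\begin{lemma}\label{lem:linear}
Whp there is a linear map $\Psi:\mathbb R^d\to K$ with $\phi(\sigma)=\Psi\sigma$ for all but $o(N)$ species of $\Omega$.
\end{lemma}

\begin{proof}
If $\alpha=0$, then $|\Omega|=o(N)$ whp and there is nothing to prove. Otherwise $\alpha$ is continuous and positive on the open cube. We argue deterministically from the conclusions of Lemmas~\ref{lem:equi} and~\ref{lem:implied}, for large $N$.

Choose $\zeta\to0$ such that at most $\zeta^2N^2$ reactions within $\Omega$ are not implied. Remove from $\Omega$ the at most $3\zeta N$ species that lie in more than $\zeta N$ of them. The remaining set $\Omega'$ still satisfies Eq.~\eqref{eq:equi}. If the sides of $W$ are at least a fixed fraction of the $Q_a$, then the count in Eq.~\eqref{eq:equi} is at least a fixed positive multiple of $N$. This is because the central half of each translate of $W/Q$ stays away from the boundary of the cube. All the choices below rely on this fact, with repeated shifts counted once.

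\emph{Step 1: short relations.} Fix $\delta>0$. We claim that, for $i,j\le3$ and species in $\Omega'$,
\begin{equation}\label{eq:freiman}
\sum_{l\le i}\sigma_l=\sum_{l\le j}\tau_l\le(1-\delta)Q\quad\Longrightarrow\quad\sum_{l\le i}\phi(\sigma_l)=\sum_{l\le j}\phi(\tau_l).
\end{equation}
Let $s$ be the common sum. The partial sums of the two sides, including $0$ and $s$, take at most six values $u$. Of order $N$ points $\omega$ with $1\le\omega\le\delta Q$ have all $\omega+u\in\Omega'$. For such a point, adding the terms of either side one at a time leads from $\omega$ to $\omega+s$ through reactions within $\Omega$. Each reaction has one of the given terms as a reactant, so it fails to be implied for at most $\zeta N$ choices of $\omega$. For some $\omega$ they are all implied. Both sums of $\phi$ then telescope to $\phi(\omega+s)-\phi(\omega)$.

\emph{Step 2: the linear map.} Let $D=\{u\in\mathbb Z^d:|u_a|\le Q_a/8\text{ for all }a\}$. For each $u\in D$, choose $\omega_u$ such that $\omega_u$ and $\omega_u+u$ lie in $\Omega'$ and are at most $Q/4$. Put $\psi(u)=\phi(\omega_u+u)-\phi(\omega_u)$. If $u,v,u+v\in D$, apply Eq.~\eqref{eq:freiman} to
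\[
(\omega_u+u)+(\omega_v+v)+\omega_{u+v}=\omega_u+\omega_v+(\omega_{u+v}+u+v).
\]
This gives $\psi(u)+\psi(v)=\psi(u+v)$. By induction on $\sum_a|u_a|$, $\psi$ is the restriction of a linear map $\Psi$. For $\sigma\in\Omega'$ with $\sigma\le Q/8$, apply Eq.~\eqref{eq:freiman} to $\sigma+\omega_\sigma=(\omega_\sigma+\sigma)$. This gives $\phi(\sigma)=\Psi\sigma$.

\emph{Step 3: extension.} Fix $0<\delta\le1/8$. Let $\sigma,\sigma'\in\Omega'$ be at most $(1-2\delta)Q$ and differ by at most $\delta Q_a/2$ in each coordinate. Choose $\omega,\omega'\in\Omega'$, both at most $\delta Q$, with $\sigma+\omega=\sigma'+\omega'$. Steps 1 and 2 give
\[
\phi(\sigma)-\Psi\sigma=\phi(\sigma')-\Psi\sigma'.
\]
The set $\Omega'$ meets every box with sides at least $\delta Q_a/8$. A chain of such pairs therefore links $\sigma$ to a species that is at most $Q/8$. Thus $\phi(\sigma)=\Psi\sigma$ for all $\sigma\in\Omega'$ with $\sigma\le(1-2\delta)Q$. Since $\delta$ is arbitrary, the lemma follows.
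\end{proof}

\subsection{Proof of Theorem~\ref{thm:emer}}

Let $\mathcal G=\{\sigma\in\Omega:\phi(\sigma)=\Psi\sigma\}$. Lemmas~\ref{lem:equi} and~\ref{lem:linear} give $|\mathcal G|/N\to\int\alpha$. An atom-balanced vector $v$ supported on $\mathcal G$ satisfies $\sum v_\sigma\phi(\sigma)=\Psi\sum v_\sigma\sigma=0$, so it is an effective reaction. On any other set with this property, the vectors $\phi(\sigma)$ span at most $d$ dimensions. By Eq.~\eqref{eq:generic}, that set has at most $d/\eta=o(N)$ species outside $\Omega$. This proves (a).

For (b), condition on the network and on all members of $Y$ but one. By Eq.~\eqref{eq:generic}, the probability that the last member is not frozen and has its vector $\phi$ in the span of the others is at most $m/[\eta(|\mathcal Z|-m)]$. This tends to zero in probability. Also, whp $Y$ avoids $\Omega\setminus\mathcal G$. So whp every effective reaction supported on $Y$ is supported on $Y\cap\mathcal G$.

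Effective reactions are always atom-balanced. By (a), whp $|\epsilon|_Y$ therefore equals $J=|Y\cap\mathcal G|$ minus the rank of the $J$ composition vectors. A proper subspace of $\mathbb R^d$ contains at most $(N+1)/\min_a(Q_a+1)=o(N)$ species, so this rank is whp $\min(J,d)$. The law of $J$ converges to the stated binomial law.

Finally, the number of $(d+1)$-element subsets of $\mathcal Z$ that carry an emergent cycle cannot decrease when reactions are added. Its expectation is $\binom{N}{d+1}[z(\gamma)^{d+1}\Prob_\epsilon+o(1)]$. Comparison with regular values on either side proves the statement for non-regular $\gamma$. \qed

\section{Reachability}\label{app:reach}

\subsection{Below the threshold}

Let $\sigma$ be as in Theorem~\ref{thm:reach}(b). Put
\[
\lambda=\lambda(\sigma),\qquad \varepsilon=\frac1{4(\lambda+1)},\qquad b_a=\frac{\lambda+1}{n_a},\qquad w(\tau)=\exp\Bigl(\sum_ab_a\tau_a\Bigr).
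\]
The weights satisfy $w\ge1$ and $w(\tau+\tau')=w(\tau)w(\tau')$. Write $M=M(\lambda)=6\varepsilon^{-2}w(\sigma)\ln N$. For large $Q$,
\begin{equation}\label{eq:sub}
p\prod_a\frac1{1-e^{-b_a}}\le\Bigl(\frac{\lambda}{\lambda+1}\Bigr)^d\prod_a(1+b_a)\le1-3\varepsilon,\qquad pM\le\varepsilon.
\end{equation}
The first bound uses $b_a=O(\ln Q/Q)=o(\varepsilon)$. The second uses $p\le(\lambda/\delta Q)^d$, which gives $pM/\varepsilon=O((\ln Q)^{4-5d})$.

Explore a reachable set by processing the discovered species one at a time. To process $\tau$, test all untested reactions that dissociate $\tau$, or that associate it with itself or with a processed species. All species of a reaction found to be present become discovered. Let $S$ be the total weight discovered and $S^-\le S$ the total weight processed. We stop when $S\ge M$ or when nothing is left to process. If the exploration ends with $S<M$, the reachable set has fewer than $M$ species.

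Let $g_\rho$ be the total weight of the distinct species that a tested reaction would create. While $S<M$, Eq.~\eqref{eq:sub} gives
\[
\sum_\rho p\,g_\rho\le p\sum_{\tau'\le\tau}w(\tau')+p\,w(\tau)S\le(1-2\varepsilon)w(\tau).
\]
Thus $S-(1-2\varepsilon)S^-$ is a supermartingale, and it is at least $2\varepsilon S$. Starting from $\sigma$, the probability of reaching $S\ge M$ is at most $w(\sigma)/(2\varepsilon M)\to0$. This proves (b).

For (a), use the weights defined by $\sigma=(Q,\dots,Q)$, but start from an arbitrary species. Now $g_\rho\le2w(\sigma)$. With $u=\varepsilon/[2w(\sigma)]$ we have $e^{ug_\rho}-1\le(1+\varepsilon)ug_\rho$. Given the past, the increment of $S$ therefore satisfies
\[
\E e^{u\Delta S}\le\exp[u(1+\varepsilon)(1-2\varepsilon)w(\tau)]\le\exp[u(1-\varepsilon)w(\tau)].
\]
So $\exp[uS-u(1-\varepsilon)S^-]$ is a supermartingale. It starts below $e$ and is at least $e^{u\varepsilon S}$. The probability of reaching $S\ge M$ is at most $e^{1-u\varepsilon M}=eN^{-3}$. A union bound over the starting species proves (a). \qed

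\subsection{Above the threshold}

By monotonicity in $p$, we may assume that $\lambda=\lambda(\sigma)=\ln Q+(60/\delta)\ln\ln Q$. Set
\[
\ell_a=\lceil n_a/\lambda\rceil,\qquad m=\lceil\ln Q\rceil,\qquad r=\lceil\ln\ln Q\rceil,\qquad L=12r\max_a\ell_a.
\]
Then $p\prod_a\ell_a\ge1$, $pL^d\to\infty$, and $L=o(Q)$. Let $A$ be the set of species in $(L,3L)^d$. The proof has three stages, which use disjoint sets of reactions.

\emph{Stage 1: dissociations fill $A$.} Fix $\tau\in A$. In each coordinate, split the integers strictly between $\tau_a$ and $n_a$ into five consecutive intervals of lengths
\[
r\ell_a,\quad8r\ell_a,\quad v_a,\quad8r\ell_a,\quad r\ell_a.
\]
For large $Q$ we have $n_a=(\lambda-o(1))\ell_a$ and $3L\le37r\ell_a/\delta$. Hence $m\ell_a\le v_a\le2m\ell_a$.

In every coordinate choose $1,r,m,r,1$ values from the five intervals, and list them in decreasing order. This defines a \emph{chain} of species from $\sigma$ to $\tau$ with $s=m+2r+3$ steps. A step $\omega\to\omega'$ is realized by the dissociation of $\omega$ into $\omega'$ and $\omega-\omega'$.

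Call a chain \emph{short} if each step lowers the first coordinate by at most $L$. A chain that is not short leaves $4r\ell_1$ consecutive values of the middle interval unchosen. For a uniform chain this has probability at most
\[
(m+1)(1-4r\ell_1/v_1)^m\le(m+1)e^{-2r}\to0.
\]
In a short chain, $\omega'$ is the only fragment with first coordinate above $L$. Distinct steps of short chains therefore use distinct reactions.

Let $Z$ count the short chains whose reactions are all present. We have $\binom{8r\ell_a}{r}\ge\ell_a^r$ and $\binom{v_a}{m}\ge(1-o(1))\ell_a^mm^m/m!$. Using $m!\le e\sqrt m\,(m/e)^m$ and $p\ge(\lambda/Q)^d$, we get
\[
\E Z\ge(1-o(1))\,p\Bigl(\frac{m^m}{m!}\Bigr)^d\ge(1-o(1))\Bigl(\frac{\lambda}{e\sqrt m}\Bigr)^d\to\infty.
\]

For the second moment, regard chains as sets of steps. With $P'$ a uniform short chain, and the maximum taken over short chains $P$,
\begin{equation}\label{eq:second}
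\frac{\E Z^2}{(\E Z)^2}\le\max_P\E\,p^{-|P\cap P'|}\le\max_P\sum_{I\subseteq P}p^{-|I|}\,\Prob(I\subseteq P').
\end{equation}
Give the $i$th intermediate species of $P$ the factor $\kappa_i=1/r$, $1/8$, $1$, $1/8$, or $1/r$, according to its interval. A uniform $j$-element subset of $v$ values contains $l$ given values with probability at most $(j/v)^l$. Since $\prod_a\ell_a^{-1}\le p$, the probability that $P'$ contains a given set of these species is at most $(1+o(1))\prod(p\kappa_i)$, the product running over that set.

The term $I=P$ in Eq.~\eqref{eq:second} equals $1/\E Z$. Any other $I$ splits into maximal runs of consecutive steps. These are an initial and a final run, both possibly empty, and $k\ge0$ interior runs. Such a set covers $|I|+k$ intermediate species, and there are at most $s^{2k}$ choices for the interior runs. Consequently
\[
\frac{\E Z^2}{(\E Z)^2}\le\frac1{\E Z}+(1+o(1))(1+\Sigma)^2\sum_{k\ge0}(s^2p)^k,\qquad
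\Sigma=\sum_{j=1}^{s-1}\kappa_1\cdots\kappa_j\le\frac1r\Bigl(\frac87+s\,8^{-r}\Bigr).
\]
Both $\Sigma$ and $s^2p$ tend to zero. Hence $\Prob(Z>0)\to1$, uniformly in $\tau$. By Markov's inequality, whp the set $A^*$ of species reached in this way contains all but $L^d/4$ species of $A$. This stage uses only reactions with a reactant whose first coordinate is at most $L$.

\emph{Stage 2: associations climb the diagonal.} For even $k\ge2$, let $C_k$ be the set of integer points in $[kL,(k+1)L)^d$. We consider those cubes that lie in $\Lambda$. At least $3L^d/4$ species of $C_2$ belong to $A^*$.

Suppose that at least $3L^d/4$ species of $C_k$ have been reached, and let $\tau\in C_{k+2}$. Every $\omega\in C_k$ has $\tau-\omega\in A$. At least $L^d/2$ reached species $\omega\in C_k$ thus have $\tau-\omega\in A^*$. They give at least $L^d/4$ untested reactions with product $\tau$. The species of $C_{k+2}$ are therefore produced independently, each with probability at least $1-e^{-pL^d/4}\to1$.

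By Chebyshev's inequality, at least $3L^d/4$ of them are produced, except with probability $O(L^{-d})$. There are $O(\ln Q)$ cubes, so whp this holds for all of them. Every reaction tested so far has a reactant with first coordinate below $3L$.

\emph{Stage 3: dissociations fill $\Lambda$.} The species $\omega$ of the last cube have all coordinates above $Q-3L$. For $\tau\in[3L,Q-6L]^d$, the dissociation of $\omega$ into $\tau$ and $\omega-\tau$ is thus untested. Each such $\tau$ is reached with probability at least $1-e^{-3pL^d/4}\to1$. These species make up all but $o(N)$ of $\Lambda$, so Markov's inequality proves (c). \qed

\section{Zero deficiency}\label{app:def}

The case $\gamma>\gamma_c$ of Theorem~\ref{thm:def} follows from Theorem~\ref{thm:rank}. Let $\gamma<\gamma_c$. By Eq.~\eqref{eq:russo}, the expected number of selected reactions that take part in some cycle is $\gamma Nc_N'(\gamma)=o(N)$. For any fixed $\delta>0$, whp no cycle therefore uses more than $\delta N$ reactions.

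Consider a cycle of minimal support, with $k\le\delta N$ reactions on $v$ species. Distinct columns are not parallel, so $k\ge3$. Each of the species occurs in at least two of the reactions, so $v\le3k/2$. By minimality, the $v\times k$ stoichiometric matrix has rank $k-1$.

With species and reactions labeled, there are at most $v^{3k}$ such matrices. The numbers of atoms of each type form a left null vector of the matrix. The compositions of a suitable set of $v-k+1$ species thus determine all the others, and each matrix has at most $N^{v-k+1}$ realizations in $\Lambda$. Each minimal cycle has $k!\,v!$ labelings. For $\delta\le2/3$, the expected number of minimal cycles with $k$ reactions is therefore at most
\[
\sum_{v\le3k/2}\frac{v^{3k}N^{v-k+1}p^k}{k!\,v!}\le N\sum_{v\le3k/2}\gamma^ke^{k+v}\Bigl(\frac vk\Bigr)^k\Bigl(\frac vN\Bigr)^{2k-v}\le N\Bigl(\frac{Ck}{N}\Bigr)^{k/2},
\]
where $C\ge1$ depends only on $\gamma$. Take $\delta=1/(4C)$. The last expression is then at most $N^{-1/2}(Ck)^{3/2}2^{3-k}$, and its sum over $k\ge3$ is $O(N^{-1/2})$. Whp there is no cycle at all. \qed

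\end{document}
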